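\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\err}{err}

\title{First-Passage Competition in Cones\\ from the Shape Theorem Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blair-Stahn's theorem on first-passage competition in
cones. A species starts at one site of a cone in $\Zd$, and its rival starts on
everything outside the cone. The first species conquers a subcone with positive
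probability if the cone is wide, and almost surely stops growing if the cone is
narrow. We derive both statements from a single local estimate, and the only
result on first-passage percolation that we use is the Shape Theorem. The proof
removes two of the original hypotheses: exponential moments, and containment of
the narrow cone in a half-space. It also yields Blair-Stahn's theorem that,
under coexistence in the two-type Richardson model, the fast species eventually
stays off the boundary of the convex hull of the infected region.
\end{abstract}

\section{Introduction}

In first-passage competition, introduced by H\"aggstr\"om and Pemantle
\cite{HP98}, two species spread through a graph at random speeds, and each
vertex belongs forever to the one that reaches it first. Blair-Stahn's thesis
\cite{BS} determines, outside a critical case, when a species can survive inside
a cone whose complement is held by the other. Our aim is to prove this theorem
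directly. We first describe the process and the earlier work, and then state the
results.

\subsection{Brief Description of the Two-Type Process}

Fix $d\ge2$. Each edge $e$ of $\Zd$ carries a pair $(\tau_1(e),\tau_2(e))$ of
\textbf{traversal times}. The pairs are i.i.d., and the two entries of a pair
may depend on each other in any way. For a path $\gamma$ let $\tau_i(\gamma)$ be
the sum of $\tau_i$ over its edges. The \textbf{passage time} $T_i(u,v)$ is the
infimum of $\tau_i(\gamma)$ over paths from $u$ to $v$. We assume throughout:
\begin{itemize}
\item[(A1)] For $i=1,2$, we have $\tau_i(e)>0$ almost surely, and the minimum of
$2d$ independent copies of $\tau_i(e)$ has a finite $d$th moment.
\item[(A2)] Almost surely $\tau_1(\gamma_1)\ne\tau_2(\gamma_2)$ for all
edge-disjoint finite simple paths $\gamma_1,\gamma_2$ with at least one edge
each. (This holds for continuous distributions.)
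\end{itemize}
For survival we also assume:
\begin{itemize}
\item[(A3)] $\Pr\{\tau_1(e)<\eta\}>0$ for every $\eta>0$.
\end{itemize}
Write $|\cdot|$ for the supremum norm on $\Rd$.

\begin{thm}[Shape Theorem \cite{CD,Kes}]\label{shape}
Under {\rm(A1)} there are norms $\mu_1,\mu_2$ on $\Rd$ such that, almost surely,
$T_i(0,v)=\mu_i(v)+o(|v|)$ as $|v|\to\infty$ in $\Zd$.
\end{thm}

In particular, balls for $T_i$ are almost surely finite, so any two vertices are
joined by a $T_i$-geodesic.

The species start on disjoint nonempty sets $A_1,A_2\subseteq\Zd$, which may be
infinite. The outcome of the competition is a partition of $\Zd$ into
\textbf{final territories} $S_1\supseteq A_1$ and $S_2\supseteq A_2$, together
with \textbf{infection times} $t(v)\in[0,\infty)$ that vanish on $A_1\cup A_2$.
It obeys two rules.
\begin{itemize}
\item[(R1)] Every $v\in S_i$ is reached from $A_i$ by a simple path
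$\gamma\subseteq S_i$ with $\tau_i(\gamma)=t(v)$.
\item[(R2)] If $\gamma$ is a path from $u$ to $w$ whose vertices, except
possibly the last, lie in $S_i$, then $t(w)\le t(u)+\tau_i(\gamma)$.
\end{itemize}
In Appendix~\ref{app} we check that these rules almost surely have a unique
solution, and that it is the process defined in \cite{BS}. Species~$i$
\textbf{survives} if $S_i$ is infinite, and \textbf{coexistence} means that both
survive. When $\tau_i(e)$ is exponential with rate $\lambda_i$, the process is
Markov and is called the \textbf{two-type Richardson model}.

\subsection{A Brief History of the Problem}

H\"aggstr\"om and Pemantle conjectured that two Richardson species with
different rates cannot coexist from finite starting sets. In
\cite[Proposition~2.2]{HP00} they showed that a macroscopic lead at one point
lets the fast species spiral around the slow one, and they deduced that
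coexistence forces the infected region to grow at the slower speed. Ahlberg,
Deijfen and Hoffman \cite{ADH} proved a half-plane version of the conjecture. In
their last step a lead is passed from one angular sector to the next. A recent
preprint of Amir, Elboim and Kozma \cite{AEK} proves the conjecture for $d=2$,
using much finer information about passage times than we need here, and leaves
$d\ge3$ open.

Infinite starting sets were considered by Deijfen and H\"aggstr\"om \cite{DH07}.
They proved that a Richardson species started at a point can survive against a
half-space exactly when it is strictly faster. Blair-Stahn
\cite[Theorem~5.12]{BS} extended the noncritical part of this result to cones
and to general traversal times, and used it to strengthen the slow-growth
theorem of \cite{HP00}. His proof develops a deterministic competition process
in $\Rd$, large deviations estimates for growth confined to balls, cone segments
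and star-shaped sets, a covering of narrow cones by ``bowling pins,'' and a way
to restart the non-Markov process. We know of no other proof of the cone
theorem.

\subsection{Main Results and Organization}

The \textbf{lattice approximation} of $A\subseteq\Rd$ is
\[
[A]:=\{v\in\Zd: |v-x|\le\tfrac12\text{ for some }x\in A\},
\]
and we write $[x]$ for $[\{x\}]$. Species~$i$ \textbf{conquers} $A$ if
$[A]\subseteq S_i$.

A \textbf{cone} with apex $a$ is a nonempty set $\C\subsetneq\Rd$ that is
invariant under all dilations about $a$ with positive ratio and contains the
interior of its closure. Following \cite{BS}, define the \textbf{advantage} of
species~1 in $\C$ by
\[
\Adv(\C):=\max_{\mu_1(x)=1}D_\C(x),\qquad\text{where}\quad
D_\C(x):=\dist_{\mu_2}(a+x,\ \Rd\setminus\C).
\]
For $a+x\in\C$, the number $D_\C(x)$ is the $\mu_2$-distance from $a+x$ to
$\partial\C$. The cone is \textbf{wide} if $\Adv(\C)>1$ and \textbf{narrow} if
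$\Adv(\C)<1$. The cones of \cite{BS}, which are subject to further topological
conditions, are cones in our sense, and the wide ones among them are connected.
A \textbf{$\mu_1$-cone of thickness $\delta$} is a translate of
$\{hx: h\ge0,\ \mu_1(x-\upsilon)\le\delta\}$, where $\mu_1(\upsilon)=1$.

\begin{thm}[Survival in wide cones, extinction in narrow cones]\label{main}
Let $\C$ be a cone and $z\in\C$. Start the process from $A_1=[z]$ and
$A_2=\Zd\setminus[\C]$.
\begin{enumerate}
\item Suppose that $\C$ is wide and connected and that {\rm(A3)} holds. Then
with positive probability species~1 conquers a $\mu_1$-cone of thickness
$\delta$ contained in $\C$. Given $\mu_1$ and $\mu_2$, the number $\delta>0$
depends only on $\Adv(\C)$.
\item If $\C$ is narrow, then $S_1$ is almost surely finite.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~5.12]{BS}, which assumes in addition that the
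traversal times have exponential moments and, in Part~2, that $\C$ lies in a
half-space. The formulation in \cite[Theorem~1.12]{BS}, in terms of critical
thicknesses and speeds, is obtained there from that theorem by varying $\C$ or
rescaling $\tau_1$. For example, dividing $\tau_1$ by $\Lambda$ multiplies the
advantage by $\Lambda$, so the critical speed factor is $1/\Adv(\C)$.

We also recover the principal application in \cite{BS}. For a configuration
$X=(A_1,A_2)$, let $\Adv(X)$ be the supremum of $\Adv(\C)$ over cones $\C$ that
contain their apex $a$ and satisfy $[a]\cap A_1\ne\emptyset$ and
$[\C]\cap A_2=\emptyset$. The supremum of the empty set is $0$.

\begin{thm}[The fast species is eventually hidden]\label{hull}
Consider the two-type Richardson model with $\lambda_1>\lambda_2$ and finite
starting sets, and let $\xi_s$ be its configuration at time $s$. Almost surely
on the event that species~2 survives, and in particular on the event of
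coexistence:
\begin{enumerate}
\item $\limsup_{s\to\infty}\Adv(\xi_s)\le1$;
\item for all large $s$, no vertex occupied by species~1 at time $s$ lies on the
boundary of the convex hull of the vertices infected by time $s$.
\end{enumerate}
\end{thm}

These statements contain \cite[Theorems~6.3 and~6.1]{BS}. Unlike the proofs
given there, ours does not use \cite{HP00}.

The main simplification is that we never confine a path to a prescribed region.
If a species holds a point long before its rival could get there, then it can
follow an \emph{unrestricted} geodesic to any nearby point, because the rival
cannot reach that geodesic in time. Section~\ref{sec:local} proves this local
statement. Section~\ref{sec:cones} iterates it along rays to obtain survival,
and combines it with the connectedness of $\Rd\setminus\{0\}$ to obtain
extinction. Section~\ref{sec:finite} deduces Theorem~\ref{hull}. No result of
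\cite{BS} is used. The exponential estimates proved along the way in
\cite[Theorems~5.13 and~5.15]{BS} are not needed, and we do not reprove them. As
in \cite{BS}, the case $\Adv(\C)=1$ is not treated.

Several ingredients have clear precedents. Giving a species a head start by
changing finitely many traversal times is a standard device
\cite{DH06,DH07,BS}. That a lead spreads to neighboring directions is the idea
behind \cite{HP00} and the last step of \cite{ADH}; our connectedness argument
replaces their explicit geometric constructions.

\subsection{Basic Notation}

Fix $K\ge1$ such that any two of the norms $|\cdot|,\mu_1,\mu_2$ are within a
factor $K$ of each other, and put $L:=13K$. For $x\in\Rd$, the time at which
species~$i$ conquers $x$ is
\[
t_i(x):=\max_{v\in[x]}t(v)\quad\text{if }[x]\subseteq S_i,
\qquad t_i(x):=\infty\quad\text{otherwise}.
\]
If $A\subseteq\Rd$ is connected, then so is the subgraph $[A]$. Indeed, each
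$[x]$ is connected and contains $[y]$ for all $y$ near $x$, so the component of
$[A]$ containing $[x]$ is a locally constant function of $x\in A$.

\section{The Random Environment and a Local Conquering Property}
\label{sec:local}

This section has one probabilistic lemma and one deterministic lemma. The first
lets the base point in the Shape Theorem move, and the second converts the
resulting estimate into a statement about the competition.

\subsection{The Shape Theorem with a Moving Base Point}

For $r>0$, let $\err(r)$ be the least $\eps$ such that
\begin{equation}\label{approx}
\bigl|T_i(u,v)-\mu_i(y-x)\bigr|\le\eps\bigl(r+\mu_i(y-x)\bigr)
\end{equation}
for $i=1,2$, all $x,y\in\Rd$ with $|x|\le r$, and all $u\in[x]$, $v\in[y]$.

Estimates of the following kind are known; a half-plane version from \cite{Ahl}
is used in \cite{ADH}. We include the short proof, which is the good-vertex
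argument from the usual proof of the Shape Theorem \cite[Chapter~2]{AuDH}. It
uses the ergodic theorem for $\Zd$ \cite[Chapter~6]{Kre}: for any event $E$
determined by the traversal times, the fraction of vertices $w\in[-n,n]^d$ for
which the translate of $E$ by $w$ occurs tends almost surely to $\Pr(E)$.

\begin{lem}[Uniform approximation of passage times]\label{uniform}
Almost surely, $\err(r)\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$. Call a vertex $w$ \emph{good} if
\[
|T_i(w,v)-\mu_i(v-w)|\le M+\eta\,\mu_i(v-w)
\quad\text{for $i=1,2$ and all $v\in\Zd$}.
\]
By Theorem~\ref{shape} we can choose the constant $M$ so that
$q:=\Pr\{0\text{ is not good}\}<(\eta/2)^d$. Almost surely, the cube
$[-2r,2r]^d$ contains $(q+o(1))(4r)^d$ vertices that are not good. Any cube of
side $2\eta r\ge1$ contains at least $(2\eta r-1)^d$ vertices. So for large $r$,
every $x$ with $|x|\le r$ has a good vertex $w$ with $|w-x|\le\eta r$.

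Let $u\in[x]$, $v\in[y]$ and $\rho:=K(\eta r+1)$. Then
\[
|T_i(u,v)-T_i(w,v)|\le T_i(w,u)\le M+2\rho
\qquad\text{and}\qquad|\mu_i(v-w)-\mu_i(y-x)|\le\rho .
\]
Using once more that $w$ is good, we bound the left side of \eqref{approx} by
$2M+4\rho+\eta\,\mu_i(y-x)$. Hence $\limsup\err(r)\le4K\eta$ almost surely. Now
let $\eta\to0$ along a sequence.
\end{proof}

\subsection{Conquering a Nearby Point}

\begin{lem}[Local conquering property]\label{step}
Let $\{i,j\}=\{1,2\}$, let $x,y\in\Rd$, and put $m:=\mu_i(y-x)$. Suppose that
$|x|\le r$ and $\err(r)\le\eps\le\frac12$. If
\begin{equation}\label{lead}
t_i(x)+L(m+\eps r)<(1-\eps)\dist_{\mu_j}(x,A_j),
\end{equation}
then $t_i(y)\le t_i(x)+m+\eps(r+m)$.
\end{lem}

\begin{proof}
Take $u\in[x]$ and $v\in[y]$, and put $s:=m+\eps r$. By \eqref{lead},
$u\in S_i$. Let $\gamma$ be a $T_i$-geodesic from $u$ to $v$. By \eqref{approx},
\[
\tau_i(\gamma)\le m+\eps(r+m)\le2s,
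\]
so by (R2) it suffices to show that $\gamma\subseteq S_i$.

Suppose not, and let $w$ be the first vertex of $\gamma$ in $S_j$. Then
$T_i(u,w)\le2s$, and (R2) gives $t(w)\le t_i(x)+2s$. Applying \eqref{approx} to
$T_i$ and then to $T_j$, we get $\mu_i(w-x)\le6s$ and
$T_j(u,w)\le9Ks+s\le10Ks$. By (R1),
\begin{equation}\label{rival}
T_j(A_j,w)\le t(w)\qquad(w\in S_j).
\end{equation}
One more application of \eqref{approx} now gives
\[
(1-\eps)\dist_{\mu_j}(x,A_j)-s\le T_j(A_j,u)\le t(w)+T_j(w,u)
\le t_i(x)+2s+10Ks,
\]
which contradicts \eqref{lead}.
\end{proof}

\begin{remark}\label{robust}
The proof uses only two facts about the partition $(S_1,S_2)$ and the function
$t$, namely (R2) for species~$i$ and \eqref{rival} for species~$j$.
\end{remark}

\section{Competition in Cones}\label{sec:cones}

We now prove the two parts of Theorem~\ref{main}. Each follows from a slightly
more general proposition, which we will use again in Section~\ref{sec:finite}.

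\subsection{Survival in Wide Cones}

The plan is to hand species~1 a large finite set by time~$1$, and then to move
outward along rays in steps of geometrically increasing length.

\begin{prop}[Conquering the favorable directions]\label{wide}
Assume {\rm(A3)} and fix $\beta>1$. There exist $R<\infty$ and positive numbers
$p_1,p_2,\dots$ with the following property. Let $\C$ be any cone, with apex
$a$, and let
\[
W:=\{x\ne0: D_\C(x)\ge\beta^2\mu_1(x)\}.
\]
Suppose that $A_2\cap[\C]=\emptyset$, and that some connected set
$\Gamma\subseteq[\C]$ of at most $n$ vertices meets $A_1$ and contains $[a+x]$
for every $x\in W$ with $\mu_1(x)\le R$. Then with probability at least $p_n$,
\begin{equation}\label{goal}
t_1(a+x)\le1+\beta\mu_1(x)\quad\text{for all }x\in W.
\end{equation}
\end{prop}

\begin{proof}
After a lattice translation we may assume $|a|\le\frac12$. Choose
$\theta\in(0,1)$ with $\beta+L\theta<\beta^2$, and then $\eps\in(0,\frac12)$
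with
\begin{equation}\label{constants}
\eps+\beta+L(\theta+2K\eps)<(1-\eps)\beta^2
\qquad\text{and}\qquad\theta+\eps(2K+\theta)\le\beta\theta .
\end{equation}
By Lemma~\ref{uniform}, choose $R\ge2/\eps$ so that the event
$G:=\{\err(r)\le\eps\text{ for all }r\ge R\}$ has probability at least
$\frac34$. Choose $\eta\in(0,1)$ with $\Pr\{\tau_2(e)\le\eta\}\le1/(8dn)$. Let
$H$ be the event that $\tau_2>\eta$ on all edges joining $\Gamma$ to its
complement. There are at most $2dn$ such edges, so $\Pr(G\cap H)\ge\frac12$.

Let $J$ be the event that $\tau_1\le\eta/n$ on every edge with both ends in
$\Gamma$. For each such edge on which this inequality fails, replace the pair
$(\tau_1(e),\tau_2(e))$ by an independent sample from its law conditioned on the
inequality. The resulting environment $\tau'$ has the law of $\tau$ conditioned
on $J$, and $\tau_1'\le\tau_1$ on every edge. We run the competition in $\tau'$,
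while $T_i$, $\err$, $G$ and $H$ continue to refer to $\tau$. We will show that
this competition satisfies \eqref{goal} on $G\cap H$. The proposition then holds
with $p_n:=\frac12\Pr\{\tau_1(e)\le\eta/n\}^{dn}\le\frac12\Pr(J)$, which is
positive by (A3).

\begin{claim}\label{headstart}
On $H$ we have $\Gamma\subseteq S_1$ and $t\le1$ on $\Gamma$, and
Lemma~\ref{step} remains valid for $i=1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{headstart}]
Since $A_2$ misses $\Gamma$, rule (R1) gives $t(w)>\eta$ for any
$w\in\Gamma\cap S_2$. Every vertex of $\Gamma$ is reached from $A_1$ by a path
in $\Gamma$ of $\tau_1'$-length at most $\eta$. If this path met $S_2$, its
first vertex $w$ in $S_2$ would have $t(w)\le\eta$ by (R2). So the path lies in
$S_1$, and its endpoint is infected by time $\eta<1$.

It follows that paths in $S_2$ use no resampled edge, so \eqref{rival} holds for
$j=2$ with the original $T_2$. Rule (R2) holds for species~1 with the original
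$\tau_1$, because $\tau_1'\le\tau_1$. Now apply Remark~\ref{robust}.
\end{proof}

Work on $G\cap H$. The claim gives the inequality in \eqref{goal} when
$\mu_1(x)\le R$. Suppose the inequality holds at some $x\in W$ with
$h:=\mu_1(x)\ge R/2$. Apply Lemma~\ref{step} to the points $a+x$ and
$a+(1+\theta)x$, with $m=\theta h$ and $r=2Kh\ge\max\{R,|a+x|\}$. We have
\[
t_1(a+x)\le(\eps+\beta)h\qquad\text{and}\qquad
\dist_{\mu_2}(a+x,A_2)\ge D_\C(x)\ge\beta^2h,
\]
so the first inequality in \eqref{constants} implies \eqref{lead}. The lemma and
the second inequality then give
\[
t_1\bigl(a+(1+\theta)x\bigr)\le1+\beta h+\theta h+\eps(2K+\theta)h
\le1+\beta(1+\theta)h .
\]
Since $W$ is invariant under dilations and $1+\theta<2$, induction proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Part 1]
Let $\alpha:=\Adv(\C)$ and $\beta:=\alpha^{1/3}$. Since $a+W\subseteq\C$ and
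$[\C]$ is connected, there is a finite set $\Gamma$ as in
Proposition~\ref{wide}. So species~1 conquers $a+W$ with positive probability.

Choose $\upsilon$ with $\mu_1(\upsilon)=1$ and $D_\C(\upsilon)=\alpha$, and put
$\delta:=(\alpha-\beta^2)/(K+\beta^2)$. If $\mu_1(x-\upsilon)\le\delta$, then
\[
D_\C(x)\ge\alpha-K\delta=\beta^2(1+\delta)\ge\beta^2\mu_1(x).
\]
Thus $W$ contains all positive multiples of this ball. As the ball is convex,
$a+W$ contains the $\mu_1$-cone
$a+\upsilon+\{hx:h\ge0,\ \mu_1(x-\upsilon)\le\delta\}$.
\end{proof}

\subsection{Extinction in Narrow Cones}

Here the environment is fixed, subject only to $\err(r)\to0$. We show that the
set of directions in which one species has a linear lead is both open and
closed.

\begin{prop}[A lead in one direction spreads to all directions]\label{narrow}
Let $\{i,j\}=\{1,2\}$, and suppose that $A_j$ is finite and $\err(r)\to0$. Let
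$F\ni0$ be a closed subset of $\Rd$ that is invariant under dilations about $0$.
Put
\[
D(x):=\dist_{\mu_i}(x,F)\qquad\text{and}\qquad
g(x):=\limsup_{r\to\infty}\frac{t_i(rx)}{r}\in[0,\infty].
\]
Assume that
\begin{itemize}
\item[\rm(a)] $D(x)<\mu_j(x)$ for every $x\ne0$;
\item[\rm(b)] $g=0$ on a dense subset of $F\setminus\{0\}$;
\item[\rm(c)] $g(x)<\mu_j(x)$ for at least one $x$.
\end{itemize}
Then $S_j$ is finite.
\end{prop}

\begin{proof}
Note that $g(sx)=sg(x)$ for $s>0$. Since $A_j$ is finite,
$\dist_{\mu_j}(rx,A_j)=r\mu_j(x)+O(1)$. Suppose that $\rho\ge0$ and
$g(x)+L\rho<\mu_j(x)$. For all large $r$, Lemma~\ref{step} then applies to the
points $rx$ and $ry$, at scale $r|x|$ and with $\eps=\err(r|x|)$, simultaneously
for all $y$ with $\mu_i(y-x)\le\rho$. Thus, for all these $y$,
\begin{equation}\label{spread}
g(y)\le g(x)+\mu_i(y-x),\qquad\text{and}\qquad
[ry]\subseteq S_i\ \text{ for }r\ge r_0(x,\rho).
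\end{equation}
Consider the following subsets of $\Rd\setminus\{0\}$:
\[
U:=\{x\ne0:g(x)<\mu_j(x)\},\qquad V:=\{x\ne0:g(x)\le D(x)\}.
\]
By (a), $V\subseteq U$, and by \eqref{spread}, $U$ is open. On any compact set
$B\subseteq\Rd\setminus\{0\}$, assumption (a) gives $\rho_B>0$ with
$D+L\rho_B<\mu_j$. Hence \eqref{spread} implies
\begin{equation}\label{closed}
g(y)\le D(x)+\mu_i(y-x)\quad
\text{whenever }x\in V\cap B\text{ and }\mu_i(y-x)\le\rho_B.
\end{equation}
Letting $x\to y$ in \eqref{closed} shows that $V$ is closed in
$\Rd\setminus\{0\}$. In particular $F\setminus\{0\}\subseteq V$, by (b).

\begin{claim}\label{equal}
$U=V$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{equal}]
Let $x\in U$, and let $y$ be a $\mu_i$-closest point of $F$ to $x$.

\emph{Case 1: $y=0$.} For $s<1$ close to $1$ we have
$g(sx)+L\mu_i(x-sx)<\mu_j(sx)$. So \eqref{spread}, applied from $sx$ to $x$,
gives
\[
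g(x)\le sg(x)+(1-s)\mu_i(x).
\]
Since $g(x)$ is finite, it follows that $g(x)\le\mu_i(x)=D(x)$.

\emph{Case 2: $y\ne0$.} The segment $B$ from $y$ to $x$ misses $0$, since
otherwise $0$ would be a point of $F$ closer to $x$. For $b\in B$ we have
$D(b)=\mu_i(b-y)$, because $y\in F$ and
$D(b)\ge D(x)-\mu_i(x-b)=\mu_i(b-y)$. Start at $y\in V$ and walk along $B$ in
finitely many steps of $\mu_i$-length at most $\rho_B$. By \eqref{closed} each
step ends in $V$, so $x\in V$.
\end{proof}

Thus $U$ is open and closed in $\Rd\setminus\{0\}$, and it is nonempty by (c).
Since $d\ge2$, we get $U=\Rd\setminus\{0\}$. Every point of the sphere
$\{|x|=1\}$ is therefore the center of a ball of positive radius on which
\eqref{spread} holds. Finitely many of these balls cover the sphere, so every
vertex of sufficiently large norm lies in $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Part 2]
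Let $O:=(\Rd\setminus\overline\C)-a$ and $F:=\overline O$. Because $\C$ contains
the interior of its closure, $F$ is also the closure of $(\Rd\setminus\C)-a$. So
$O$ is nonempty, $0\in F$, and $\dist_{\mu_2}(\cdot,F)=D_\C$. By
Lemma~\ref{uniform} it suffices to check (a)--(c) of Proposition~\ref{narrow}
with $i=2$ and $j=1$. Assumption (a) holds because $\C$ is narrow. If $x\in O$,
the distance from $rx$ to $\C$ tends to infinity, so $[rx]\subseteq A_2$ for
large $r$ and $g(x)=0$. This gives (b) and (c).
\end{proof}

\section{Finite Starting Configurations}\label{sec:finite}

In this section we prove Theorem~\ref{hull} by applying both propositions to the
fast species. Proposition~\ref{wide} gives it a lead in one direction, with
probability bounded away from zero, and Proposition~\ref{narrow} with $F=\{0\}$
turns that lead into a win. Exponential traversal times satisfy (A1)--(A3), and
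$\mu_2=\kappa\mu_1$ with $\kappa:=\lambda_1/\lambda_2>1$. For a finite
configuration $X$, let $\pi(X)$ be the probability that $S_2$ is finite in the
process started from $X$.

\begin{lem}[A uniform chance of winning]\label{chance}
For each $\beta>1$ there is $p>0$ such that $\pi(X)\ge p$ for every finite $X$
with $\Adv(X)>\beta^2$.
\end{lem}

\begin{proof}
Take a cone $\C$ as in the definition of $\Adv(X)$, with apex $a$ and
$\Adv(\C)>\beta^2$. Let $R$ and $W$ be as in Proposition~\ref{wide}. The set
$\{y\in\C:\mu_1(y-a)\le R\}$ is star-shaped at $a$. Its lattice approximation
$\Gamma$ is therefore connected, meets $A_1$, and has at most
$n:=\lceil2KR+2\rceil^d$ vertices. So \eqref{goal} holds with probability at
least $p:=p_n$, which does not depend on $X$.

Suppose that \eqref{goal} holds, and pick $x$ with $D_\C(x)>\beta^2\mu_1(x)$.
Then $rx-a\in W$ for large $r$. Also $D_\C(x)\le\mu_2(x)$, because $a$ lies in
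the closure of $\Rd\setminus\C$. Hence
\[
\limsup_{r\to\infty}\frac{t_1(rx)}{r}\le\beta\mu_1(x)<D_\C(x)\le\mu_2(x).
\]
This is assumption (c) of Proposition~\ref{narrow} for $i=1$, $j=2$ and
$F=\{0\}$. Assumption (a) holds since $\kappa>1$, and (b) is vacuous. So $S_2$
is almost surely finite on the event \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hull}]
\emph{Part 1.} Let $X_0,X_1,\dots$ be the successive configurations of the
process. They form a Markov chain, so by L\'evy's zero-one law, almost surely,
\[
\pi(X_k)=\Pr(S_2\text{ is finite}\mid X_0,\dots,X_k)
\longrightarrow\mathbf 1_{\{S_2\text{ is finite}\}} .
\]
If species~2 survives, the limit is $0$. For each $\beta>1$, Lemma~\ref{chance}
then forces $\Adv(X_k)\le\beta^2$ for all large $k$.

\emph{Part 2.} As in \cite{BS}, we use a half-space. Suppose that at time $s$ a
vertex $v$ of species~1 lies on the boundary of the convex hull. Then there is
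$\nu\ne0$ with $\langle u-v,\nu\rangle\le0$ for every infected vertex $u$. Let
$\sigma\in\{-1,0,1\}^d$ be the vector of signs of the coordinates of $\nu$, and
put
\[
a:=v+\tfrac12\sigma,\qquad\C:=\{a\}\cup\{x:\langle x-a,\nu\rangle>0\}.
\]
For $u\in[x]$ we have $\langle u-x,\nu\rangle\ge-\frac12\langle\sigma,\nu\rangle$,
and so $\langle u-v,\nu\rangle\ge\langle x-a,\nu\rangle$. Moreover $v\in[a]$,
and every other $u\in[a]$ is obtained by adding $\sigma_k$ to $v_k$ for some of
the $k$ with $\nu_k\ne0$, which makes $\langle u-v,\nu\rangle>0$. Thus $v$ is
the only infected vertex in $[\C]$, and $\Adv(\xi_s)\ge\Adv(\C)$.

Let $\upsilon$ maximize $\langle\cdot,\nu\rangle$ on the unit ball of $\mu_1$.
The $\mu_1$-distance from $a+\upsilon$ to $\Rd\setminus\C$ is $1$, so
$\Adv(\C)\ge D_\C(\upsilon)=\kappa>1$. By Part~1, this cannot happen at
arbitrarily large times if species~2 survives.
\end{proof}

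\appendix
\section{Construction of the Process}\label{app}

We justify the description by (R1) and (R2), and compare it with
\cite[Definition~2.10]{BS}. There a set $Q\subseteq\Zd\setminus A_2$ is called
\textbf{conquering} for species~1 if the following holds for every
$v\in Q\setminus A_1$ with a neighbor outside $Q$. The infimum of $\tau_1$ over
paths in $Q$ from $A_1$ to $v$ is strictly less than the infimum of $\tau_2$
over paths from $A_2$ to $v$ that meet $Q$ only at their last vertex. The
definition for species~2 is symmetric. In \cite{BS} the final territory of a
species is the union of its conquering sets, and infection times are passage
times from $A_i$ within that territory.

\begin{prop}[Existence and identification of the process]
Almost surely, for all disjoint nonempty $A_1,A_2$, the rules {\rm(R1)} and
{\rm(R2)} have exactly one solution $(S_1,S_2,t)$, and it is the process just
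described.
\end{prop}

\begin{proof}
Let $T_{\min}$ be the passage time for $\min(\tau_1,\tau_2)$. The Shape Theorem
applies to these weights too, so we may assume that all $T_{\min}$-balls are
finite.

\emph{Existence.} For finite starting sets, use the usual step-by-step
construction. Among edges $uw$ with $u$ occupied, by species~$i$ say, and $w$
vacant, choose one minimizing $t(u)+\tau_i(uw)$, and give $w$ to species~$i$ at
that time. These times are nondecreasing, and they tend to infinity because
$T_{\min}$-balls are finite. So every vertex is eventually occupied, and (R1)
and (R2) hold.

In general, start from $A_i\cap[-n,n]^d$ with $n$ large. By (R2), $t(v)$ is at
most the $\max(\tau_1,\tau_2)$-length of a fixed path from $A_1$ to $v$,
uniformly in large $n$. The path to $v$ in (R1) therefore stays in a fixed
$T_{\min}$-ball, and has only finitely many possible values. Pass to a
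subsequence along which, for each $v$, this path and the species of $v$ are
eventually constant. The limit satisfies (R1) and (R2).

\emph{$S_1$ is conquering.} Take any solution, and let $v\in S_1\setminus A_1$.
By (R1), the first infimum in the definition is at most $t(v)$. A simple path
from $A_2$ that meets $S_1$ only at its last vertex $v$ has $\tau_2$-length at
least $t(v)$, by (R2). The inequality is strict by (A2), since this path shares
no edge with the one in (R1). As balls are finite, the second infimum is either
infinite or attained, so it exceeds $t(v)$.

\emph{Every conquering set $Q$ for species~1 lies in $S_1$.} We use a descent
similar to the one in \cite[Proposition~2.16]{BS}. Suppose $w\in Q\cap S_2$. Let
$v$ be the first vertex in $Q$ on the path to $w$ given by (R1), and let $\ell$
be the $\tau_2$-length of this path up to $v$. Since $Q$ is conquering, there is
a path $\gamma\subseteq Q$ from $A_1$ to $v$ with $\tau_1(\gamma)<\ell$. Let
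$w'$ be its first vertex in $S_2$, which exists because $v\in S_2$. Apply (R2)
to $\gamma$ up to $w'$, and travel from $w'$ to $w$ through $v$. This gives
\[
t(w')+T_{\min}(w',w)\le\tau_1(\gamma)+\bigl(t(w)-\ell\bigr)<t(w).
\]
Since $w'\in Q\cap S_2$, we can repeat the argument. We obtain infinitely many
vertices, with strictly decreasing infection times, all within
$T_{\min}$-distance $t(w)$ of $w$. This is impossible.

By symmetry, each $S_i$ is the union of the conquering sets for species~$i$. By
(R1) and (R2), $t$ on $S_i$ is the passage time from $A_i$ within $S_i$. This
proves the identification, and with it uniqueness.
\end{proof}

\end{document}
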